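\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Cl}{\mathcal C}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ov}{\overline}
\newcommand{\dahc}{\ddot{\mathfrak H}^{\mathfrak c}}
\newcommand{\sdaha}{\ddot{\mathfrak H}^-}

\begin{document}

\title[PBW for double affine Hecke-Clifford algebras]
{A short proof of the PBW theorem for rational double affine
Hecke-Clifford and spin Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short, self-contained proof is given of the PBW theorem of
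Khongsap and Wang for the rational double affine Hecke-Clifford
algebras, in all classical types at once and for all parameters.
The defining relations are rewritten in terms of odd generators, and
the regular representation is then given by a closed formula.
Koszul deformation theory is not used. The isomorphism with the
tensor product of a Clifford algebra and the rational spin double
affine Hecke algebra, and the PBW theorem for the latter, are
deduced together.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1} \tableofcontents

\section{Introduction}

\subsection{}

Let $W$ be a Weyl group of type $A_{n-1}$, $D_n$ or $B_n$, and let
$\Cl_n$ be the Clifford algebra on $n$ generators. Khongsap and Wang
\cite{KW2}, extending the type $A$ construction of Wang \cite{W},
attached to $W$ two analogues of the rational Cherednik algebra of
Etingof and Ginzburg \cite{EG}. These are the rational double affine
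Hecke-Clifford algebra (DaHCa) $\dahc_W$ and the rational spin
double affine Hecke algebra (sDaHa) $\sdaha_W$. Their theory rests
on the PBW theorem \cite[Theorem~3.5]{KW2}, which says that
multiplication gives a linear isomorphism
\[
\C[x_1,\ldots,x_n]\otimes\Cl_n\otimes\C W\otimes\C[y_1,\ldots,y_n]
\stackrel{\simeq}{\longrightarrow}\dahc_W .
\]

The proof in \cite{W, KW2} adapts that of \cite[Theorem~1.3]{EG}, so
it depends on the deformation theory of Koszul algebras (cf.\
\cite{BG}), applied over the semisimple algebra
$\Cl_n\rtimes\C W$. That theory leaves three things to check:
invariance of the relations under the Clifford generators,
invariance under $W$, and the Jacobi identities. They are checked
case by case in \cite[Sections~8.1--8.3]{KW2}.

\subsection{}

We prove the theorem directly from the defining relations, in two
steps. First, put $\eta_i=c_ix_i$, and put
$\theta_\al=c_\al s_\al$ for a root $\al$. In every type, the
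commutation relations between the $x$'s and the $y$'s become the one
formula
\[
[\eta_i,y]=\sum_{(\al,e_i)=1}u_\al\,(\al,y)\,\theta_\al ,
\]
where $u_\al$ is the parameter attached to $\al$. Second, let
$\mathcal A$ be the algebra defined by the generators and relations
that do not involve the $y$'s. With $\partial_\al$ the usual divided
difference, the operators
\[
\nabla_i=1\otimes\eta_i+\sum_{(\al,e_i)=1}u_\al\,
\partial_\al\otimes\theta_\al
\]
make $\C[y_1,\ldots,y_n]\otimes\mathcal A$ into a $\dahc_W$-module.
The PBW monomials send $1\otimes1$ to vectors with linearly
independent leading terms, and the theorem follows.

No general PBW criterion is invoked. Both invariance properties hold
term by term in the formula for $\nabla_i$, and the Jacobi identity
with two $y$'s never has to be checked. What remains of the
verifications in \cite{KW2} is the computation \eqref{key} below.

\subsection{}

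The same generators shorten the proof of the superalgebra
isomorphism $\dahc_W\cong\Cl_n\otimes\sdaha_W$ and of the PBW
theorem for $\sdaha_W$ \cite[Theorems~5.5 and~5.6]{KW2}. We
construct a homomorphism in one direction only and observe that it
carries a spanning family to a basis. The finite isomorphism
$\Cl_n\rtimes\C W\cong\Cl_n\otimes\C W^-$ of \cite{KW1}, an input in
\cite{KW2}, is obtained along the way.

\subsection{}

Our model is the proof of the PBW theorem for ordinary rational
Cherednik algebras by Dunkl operators \cite{Dun}, as presented by
Etingof and Ma \cite[Proposition~3.2]{EM}. From
\cite[proof of Theorem~2.15]{EM} we borrow the device of showing
that an operator vanishes because it commutes with the coordinates
and kills the constants. The term $1\otimes\eta_i$ plays the part of
the momentum in the classical Dunkl operators of
\cite[Section~2.10]{EM}. Without that term, $c_i\nabla_i$ is the
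Dunkl operator of \cite{W, KW2}, which is derived there from the PBW
theorem. The elements $\theta_\al$ go back to Sergeev \cite{Ser} and
Yamaguchi \cite{Yam} (see also \cite{KW1, Cha}), and the elements
$c_ix_i$ occur in the isomorphism theorems of \cite{W, KW2}. Our
contribution is to use these elements from the start, and to add the
term that makes the representation faithful.

Other approaches to PBW theorems of this kind include Griffeth's
recursive construction of the regular representation of a Drinfeld
Hecke algebra \cite[Theorem~2.1]{Gr}, the quadratic doubles of
Bazlov and Berenstein \cite[Section~1]{BB1}, and Naidu's use of the
diamond lemma \cite[Theorem~2.2]{Nai}. Each proves a general
criterion, whose conditions must then be verified for the algebra at
hand. In type $A$, Bazlov and Berenstein \cite{BB2} recover
$\sdaha_W$ and its triangular decomposition through cocycle twists
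of doubles of Nichols algebras. For the trigonometric algebras,
Khongsap \cite{Kh} proves a PBW theorem by means of a different
explicit representation.

\subsection{}

Section~\ref{sec:finite} fixes notation. In Section~\ref{sec:dahc}
we define the DaHCa, state the PBW theorem and pass to the odd
generators. The module is constructed, and the theorem proved, in
Section~\ref{sec:dunkl}. Section~\ref{sec:spin} treats the sDaHa.
None of the proofs depends on a result from the papers cited above.

\section{The classical Weyl groups} \label{sec:finite}

In this section we attach to each root a divided difference and an
element of $\Cl_n\rtimes\C W$, and list their standard properties.

\subsection{Roots}

Let $\h=\C^n$, with a bilinear form $(-,-)$ for which
$e_1,\ldots,e_n$ is orthonormal. Let $R\subset\h$ be the root system
of type $A_{n-1}$, $D_n$ or $B_n$, and let $W$ be its Weyl group.
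The set
\[
R_i=\{\al\in R\mid(\al,e_i)=1\}
\]
consists of the roots $e_i-e_k$ $(k\ne i)$, together with $e_i+e_k$
$(k\neq i)$ in types $D$ and $B$, and $e_i$ in type $B$. The
reflections $s_\al$ in these roots are denoted by $s_{ik}$,
$\ov s_{ik}$ and $\tau_i$ respectively.

The group $W$ permutes the indices by the rule $we_i=\pm e_{w(i)}$,
and then $wR_i=\pm R_{w(i)}$. For $\al\in R_i$ and $j\neq i$ we have
\begin{equation}\label{support}
s_\al(j)=i\ \text{ if }\al=e_i\pm e_j,\qquad
s_\al(j)=j\ \text{ otherwise}.
\end{equation}

\subsection{Divided differences}

Identify $\h$ with the space of linear forms in
$\C[\underline y]=\C[y_1,\ldots,y_n]$ by $e_i=y_i$. For $\al\in R$
put $\al^\vee=2\al/(\al,\al)$ and
$\partial_\al f=(f-s_\al f)/\al^\vee$. The operator $\partial_\al$
on $\C[\underline y]$ lowers degrees and kills $1$. It satisfies
\begin{equation}\label{partial}
\partial_{-\al}=-\partial_\al,\qquad
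w\partial_\al w^{-1}=\partial_{w\al},\qquad
[\partial_\al,y]=(\al,y)s_\al\quad(y\in\h),
\end{equation}
the last identity because $y-s_\al y=(\al,y)\al^\vee$. Here
$[a,b]=ab-ba$. We also write $[a,b]_+=ab+ba$.

\subsection{The Clifford algebra}

The algebra $\Cl_n$ has generators $c_1,\ldots,c_n$, relations
$c_i^2=1$ and $c_ic_j=-c_jc_i$ $(i\neq j)$, and basis
$c^\epsilon=c_1^{\epsilon_1}\cdots c_n^{\epsilon_n}$
$(\epsilon\in\Z_2^n)$. For $\lambda\in\h$ put
$c_\lambda=\sum_i(\lambda,e_i)c_i$, so that
$[c_\lambda,c_\mu]_+=2(\lambda,\mu)$. Let $K=\Cl_n\rtimes\C W$,
where $wc_\lambda w^{-1}=c_{w\lambda}$. The elements
\[
\theta_\al=c_\al s_\al\in K\qquad(\al\in R)
\]
satisfy
\begin{equation}\label{theta}
\theta_{-\al}=-\theta_\al,\qquad
w\theta_\al w^{-1}=\theta_{w\al},\qquad
\theta_\al c_\lambda=-c_\lambda\theta_\al\quad(\lambda\in\h),
\end{equation}
the last identity because
$c_\al c_{s_\al\lambda}=c_\al c_\lambda-2(\al,\lambda)
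=-c_\lambda c_\al$.

\section{Rational double affine Hecke-Clifford algebras (DaHCa)}
\label{sec:dahc}

In this section we recall the algebra $\dahc_W$, state the main
theorem, and rewrite the relations.

\subsection{The algebra $\dahc_W$ and its PBW basis}

\begin{definition}[\cite{W, KW2}] \label{def:dahc}
Let $u,v\in\C$. In type $B_n$, the algebra $\dahc_W$ is obtained
from $K$ by adjoining generators $x_i,y_i$ $(1\le i\le n)$ with the
following relations, where $i\neq j$, $y\in\h$, $w\in W$, and $W$
acts on the $x_i$ as it does on the $e_i$:
\begin{gather}
y_iy_j=y_jy_i,\qquad c_iy=yc_i,\qquad wyw^{-1}=w(y),\label{yK}\\
x_ic_i=-c_ix_i,\qquad x_ic_j=c_jx_i,\qquad
 wx_iw^{-1}=w(x_i),\label{xK}\\
x_ix_j=x_jx_i,\label{xx}\\
[y_j,x_i]=u\big((1+c_jc_i)s_{ij}-(1-c_jc_i)\ov s_{ij}\big),
 \label{yjxi}\\
[y_i,x_i]=-u\sum_{k\neq i}
 \big((1+c_kc_i)s_{ik}+(1-c_kc_i)\ov s_{ik}\big)-\sqrt2\,v\tau_i .
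 \label{yixi}
\end{gather}
In type $D_n$ the term containing $\tau_i$ is deleted. In type
$A_{n-1}$ the terms containing $\ov s_{ij}$ and $\ov s_{ik}$ are
deleted as well.
\end{definition}

This is a superalgebra in which the $c_i$ are odd and the $x_i$,
$y_i$, $w$ are even. For $a\in\Z_+^n$ we write
$x^a=x_1^{a_1}\cdots x_n^{a_n}$ and $|a|=a_1+\cdots+a_n$.

\begin{theorem}[{\cite[Theorem~3.5]{KW2}}] \label{PBW}
In each of the types $A_{n-1}$, $D_n$, $B_n$, and for all values of
the parameters, the monomials
\[
x^ac^\epsilon wy^b\qquad
(a,b\in\Z_+^n,\ \epsilon\in\Z_2^n,\ w\in W)
\]
are a basis of $\dahc_W$. In other words, the multiplication map
$\C[\underline x]\otimes\Cl_n\otimes\C W\otimes\C[\underline y]
\to\dahc_W$ is bijective.
\end{theorem}

The proof is given in Section~\ref{subsec:proof}.

\subsection{Odd generators}

Set $u_\al=u$ for $\al=\pm e_i\pm e_j$, and $u_\al=\sqrt2\,v$ for
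$\al=\pm e_i$. Thus $u_{w\al}=u_{-\al}=u_\al$. Put $\eta_i=c_ix_i$.
Since $x_i=c_i\eta_i$, the $\eta_i$ may replace the $x_i$ as
generators.

\begin{lemma} \label{odd}
The relations \eqref{xK}--\eqref{xx} are equivalent to
\begin{gather}
c_j\eta_i=-\eta_ic_j,\qquad w\eta_iw^{-1}=\eta_{w(i)}
 \qquad(\text{all }i,j\text{ and }w),\label{etaK}\\
[\eta_i,\eta_j]_+=0\qquad(i\neq j).\label{etaeta}
\end{gather}
Given \eqref{yK}, the relations \eqref{yjxi}--\eqref{yixi} are
equivalent to
\begin{equation}\label{etay}
[\eta_i,y]=\sum_{\al\in R_i}u_\al(\al,y)\theta_\al\qquad(y\in\h).
\end{equation}
\end{lemma}

\begin{proof}
Substituting $\eta_i=c_ix_i$ turns \eqref{etaK} into \eqref{xK},
because $w(c_i)$ and $w(x_i)$ carry the same sign. Given these
relations, $[\eta_i,\eta_j]_+=c_ic_j[x_i,x_j]$ for $i\ne j$. This
proves the first claim. Next, $[\eta_i,y]=-c_i[y,x_i]$ and
\[
c_i(1+c_kc_i)s_{ik}=\theta_{e_i-e_k},\qquad
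c_i(1-c_kc_i)\ov s_{ik}=\theta_{e_i+e_k},\qquad
c_i\tau_i=\theta_{e_i}.
\]
So \eqref{yjxi} and \eqref{yixi}, multiplied on the left by $-c_i$,
are the cases $y=y_j$ and $y=y_i$ of \eqref{etay}.
\end{proof}

\section{The Dunkl operators for DaHCa} \label{sec:dunkl}

In this section we construct $\dahc_W$-modules by an explicit
formula, and read off Theorem~\ref{PBW} from one of them.

\subsection{The algebra $\mathcal A$}

Define a product on $\mathcal P=\C[\underline x]\otimes\Cl_n$ by
\[
(f\otimes c^\epsilon)(g\otimes c^\delta)
=f\cdot g\big((-1)^{\epsilon_1}x_1,\ldots,(-1)^{\epsilon_n}x_n\big)
\otimes c^\epsilon c^\delta .
\]
It is associative since
$c^\epsilon c^\delta=\pm c^{\epsilon+\delta}$, and signed
permutations, acting on both factors, are automorphisms. The
semidirect product $\mathcal A=\mathcal P\rtimes\C W$ therefore has
the basis $\{x^ac^\epsilon w\}$. It contains $K$ and satisfies
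\eqref{xK}--\eqref{xx}. By Lemma~\ref{odd}, the elements
$\eta_i=c_ix_i$ of $\mathcal A$ satisfy
\eqref{etaK}--\eqref{etaeta}.

\subsection{The Dunkl representations}

\begin{proposition} \label{module}
For any $\mathcal A$-module $M$, the space
$\C[\underline y]\otimes M$ is a $\dahc_W$-module on which $y$,
$c_j$, $w$ act as $y\otimes1$, $1\otimes c_j$, $w\otimes w$
respectively, and $\eta_i$ acts as
\begin{equation}\label{nabla}
\nabla_i=1\otimes\eta_i
 +\sum_{\al\in R_i}u_\al\,\partial_\al\otimes\theta_\al .
\end{equation}
\end{proposition}

\begin{proof}
The relations of $K$ and \eqref{yK} clearly hold, and $\theta_\al$
acts as $\Theta_\al=s_\al\otimes\theta_\al$. We check the relations
of Lemma~\ref{odd}.

\emph{Relation \eqref{etaK}.} Every term of \eqref{nabla}
anticommutes with $1\otimes c_j$. Conjugation by $w\otimes w$
replaces $\eta_i$ by $\eta_{w(i)}$ and $R_i$ by
$wR_i=\pm R_{w(i)}$. The sign does not matter, since
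$\partial_\al\otimes\theta_\al$ is unchanged under $\al\mapsto-\al$.

\emph{Relation \eqref{etay}.} By \eqref{partial},
$[\partial_\al\otimes\theta_\al,\,y\otimes1]=(\al,y)\Theta_\al$,
while $1\otimes\eta_i$ commutes with $y\otimes 1$.

\emph{Relation \eqref{etaeta}.} Let $i\neq j$ and
$Q=[\nabla_i,\nabla_j]_+$. For $y\in\h$ the Leibniz rule gives
\begin{equation}\label{leibniz}
[Q,y]=\big[[\nabla_i,y],\nabla_j\big]_+
 +\big[[\nabla_j,y],\nabla_i\big]_+ .
\end{equation}
The relation \eqref{etaK}, already checked, gives
$\Theta_\al\nabla_j=-\nabla_{s_\al(j)}\Theta_\al$. Hence, by
\eqref{etay} and \eqref{support},
\begin{equation}\label{key}
\begin{split}
\big[[\nabla_i,y],\nabla_j\big]_+
&=\sum_{\al\in R_i}u_\al(\al,y)
  \big(\nabla_j-\nabla_{s_\al(j)}\big)\Theta_\al\\
&=(\nabla_j-\nabla_i)\sum_{\al\in R\cap\{e_i\pm e_j\}}
  u_\al(\al,y)\Theta_\al .
\end{split}
\end{equation}
The last sum is symmetric in $i$ and $j$, since its summand is
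unchanged under $\al\mapsto-\al$. So the two terms of
\eqref{leibniz} cancel, and $Q$ is $\C[\underline y]$-linear.
Finally $\nabla_i(1\otimes m)=1\otimes\eta_im$, so that
$Q(1\otimes m)=1\otimes[\eta_i,\eta_j]_+m=0$. Therefore $Q=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{PBW}} \label{subsec:proof}

In a word in the generators, the relations let us move each $y_i$ to
the right, modulo words containing fewer $y$'s. A word without $y$'s
equals some $\pm x^ac^\epsilon w$. By induction on the number of
$y$'s, the monomials $x^ac^\epsilon wy^b$ span $\dahc_W$.

Now take $M=\mathcal A$ in Proposition~\ref{module}. By
\eqref{nabla}, $x_i=c_i\eta_i$ acts as $1\otimes x_i$ plus an
operator that lowers the degree in $\underline y$. Hence
\[
x^ac^\epsilon wy^b\cdot(1\otimes1)
=w(y^b)\otimes x^ac^\epsilon w
 +(\text{terms of degree}<|b|\text{ in }\underline y).
\]
For each $w$ the elements $w(y^b)$ are a basis of
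$\C[\underline y]$, so the leading terms are a basis of
$\C[\underline y]\otimes\mathcal A$. A nontrivial linear relation
among the monomials would give, in its top degree, a nontrivial
relation among these leading terms. Thus the monomials are linearly
independent. \qed

\begin{remark}
The proof shows that $\C[\underline y]\otimes\mathcal A$ is the left
regular representation of $\dahc_W$. If instead $M$ is a $K$-module
on which the $x_i$ act by zero, then $x_i$ acts on
$\C[\underline y]\otimes M$ as
$\sum_{\al\in R_i}u_\al\,\partial_\al\otimes c_i\theta_\al$. These
are the Dunkl operators of \cite[Theorems~4.7, 4.13 and~4.17]{KW2}.
\end{remark}

\begin{remark}
Semisimplicity of $K$ was not used. The operators $\partial_\al$
preserve $\Z[\underline y]$, and \eqref{partial}--\eqref{theta} hold
over $\Z$. So Theorem~\ref{PBW} and its proof are valid over any
commutative ring, with $u$ and $\sqrt2\,v$ replaced by any two of
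its elements.
\end{remark}

\section{Rational spin double affine Hecke algebras (sDaHa)}
\label{sec:spin}

In this section we deduce from Theorem~\ref{PBW} both the
isomorphism theorem and the PBW theorem for $\sdaha_W$.

\subsection{The spin Weyl group algebra}

The simple roots are $\al_k=e_k-e_{k+1}$ $(k<n)$, together with
$\al_n=e_{n-1}+e_n$ in type $D$ and $\al_n=e_n$ in type $B$. Let
$s_k=s_{\al_k}$, and let $m_{kl}$ be the order of $s_ks_l$. The
superalgebra $\C W^-$ has an odd generator $t_k$ for each simple
root, with relations
\begin{equation}\label{spin}
(t_kt_l)^{m_{kl}}=(-1)^{m_{kl}+1}.
\end{equation}
For each $w\in W$ fix an expression $w=s_{k_1}\cdots s_{k_r}$ and
put $t_w=t_{k_1}\cdots t_{k_r}$. Since \eqref{spin} are the Coxeter
relations up to sign, the $t_w$ span $\C W^-$.

Write $t_{i\uparrow j}=t_it_{i+1}\cdots t_j$ and
$t_{j\downarrow i}=t_jt_{j-1}\cdots t_i$, both being $1$ if $i>j$.
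Let $t'=t_n$ in type $D$ and $t'=-t_nt_{n-1}t_n$ in type $B$.
Following \cite{KW2}, define
\begin{align*}
[i,j]=-[j,i]&=(-1)^{j-i-1}\,
 t_{j-1\downarrow i+1}\,t_i\,t_{i+1\uparrow j-1}
 &&(i<j),\\
\ov{[i,j]}=\ov{[j,i]}&=(-1)^{j-i-1}\,
 t_{j\uparrow n-1}t_{i\uparrow n-2}\,t'\,
 t_{n-2\downarrow i}t_{n-1\downarrow j}
 &&(i<j;\text{ types }D,B),\\
\ov{[i]}&=(-1)^{n-i}\,t_{i\uparrow n-1}\,t_n\,t_{n-1\downarrow i}
 &&(\text{type }B).
\end{align*}

Put $|\al|=\sqrt{(\al,\al)}$ and
$T_\al=\sqrt{-1}\,\theta_\al/|\al|\in K$. Then $T_\al^2=1$, because
$\theta_\al^2=c_\al c_{-\al}=-(\al,\al)$. By \eqref{theta},
\begin{equation}\label{TTT}
-T_\al T_\gamma T_\al=T_{s_\al\gamma}\qquad(\al,\gamma\in R).
\end{equation}

\begin{lemma} \label{finite}
There is a homomorphism $\C W^-\to K$ with $t_k\mapsto T_{\al_k}$.
It sends
\[
[i,j]\mapsto T_{e_i-e_j},\qquad
\ov{[i,j]}\mapsto T_{e_i+e_j},\qquad
\ov{[i]}\mapsto T_{e_i}.
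\]
\end{lemma}

\begin{proof}
Write $T_k=T_{\al_k}$. By \eqref{TTT}, $(T_\al T_\gamma)^2=-1$ for
orthogonal roots $\al,\gamma$, which gives \eqref{spin} when
$m_{kl}=2$. When $m_{kl}=3$, both $T_kT_lT_k$ and $T_lT_kT_l$ equal
$-T_{\al_k+\al_l}$. The case $m_{kl}=4$ occurs in type $B$, where
$(T_{n-1}T_n)^2=-T_{e_{n-1}}T_{e_n}$ has square $-1$. So the
homomorphism exists.

Each of the three words displayed above has the form
$(-1)^rt_{k_1}\cdots t_{k_r}\,t_l\,t_{k_r}\cdots t_{k_1}$. By
\eqref{TTT} its image is $T_\gamma$ with
$\gamma=s_{k_1}\cdots s_{k_r}\al_l$. The three roots so obtained are
\begin{gather*}
s_{j-1}\cdots s_{i+1}(e_i-e_{i+1})=e_i-e_j,\\
(s_j\cdots s_{n-1})(s_i\cdots s_{n-2})(e_{n-1}+e_n)=e_i+e_j,\qquad
s_i\cdots s_{n-1}(e_n)=e_i .
\end{gather*}
For $\ov{[i,j]}$ in type $B$ we have used
$s_n\al_{n-1}=e_{n-1}+e_n$. The case $i>j$ follows from
$T_{-\al}=-T_\al$.
\end{proof}

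\subsection{The algebra $\sdaha_W$}

\begin{definition}[\cite{W, KW2}]
Let $u,v\in\C$. In type $B_n$, the superalgebra $\sdaha_W$ is
obtained from $\C W^-$ by adjoining odd generators $\xi_i$ and even
generators $y_i$ $(1\le i\le n)$ with the following relations, where
$i\neq j$ and $y\in\h$:
\begin{gather}
y_iy_j=y_jy_i,\qquad \xi_i\xi_j=-\xi_j\xi_i,\label{s1}\\
t_ky=s_k(y)t_k,\qquad t_k\xi_i=-\xi_{s_k(i)}t_k,\label{s2}\\
[y_j,\xi_i]=-u[i,j]+u\ov{[i,j]},\qquad
[y_i,\xi_i]=u\sum_{k\neq i}\big([i,k]+\ov{[i,k]}\big)+v\ov{[i]}.
\label{s3}
\end{gather}
In type $D_n$ the term $v\ov{[i]}$ is deleted, and in type $A_{n-1}$
all barred terms are deleted.
\end{definition}

\subsection{The isomorphism and the PBW property for $\sdaha_W$}

Below, $\Cl_n\otimes\sdaha_W$ is the tensor product of
superalgebras, in which each $c_j$ commutes with the $y_i$ and
anticommutes with the $\xi_i$ and $t_k$. We put
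$\be_k=c_{\al_k}/|\al_k|$ and $\sqrt{-2}=\sqrt2\sqrt{-1}$.

\begin{theorem}[{\cite[Theorems~5.5 and~5.6]{KW2}}] \label{iso}
The following hold in each of the types $A_{n-1}$, $D_n$, $B_n$, for
all values of the parameters.
\begin{enumerate}
\item There is a superalgebra isomorphism
$\Psi:\Cl_n\otimes\sdaha_W\to\dahc_W$ with
\[
c_i\mapsto c_i,\qquad y_i\mapsto y_i,\qquad
\xi_i\mapsto\frac{c_ix_i}{\sqrt{-2}},\qquad
t_k\mapsto\sqrt{-1}\,\be_ks_k .
\]
Its inverse sends $x_i\mapsto\sqrt{-2}\,c_i\xi_i$ and
$s_k\mapsto-\sqrt{-1}\,\be_kt_k$. It restricts to an isomorphism
$\Cl_n\otimes\C W^-\to K$.

\item The monomials $\xi^at_wy^b$ $(a,b\in\Z_+^n,\ w\in W)$ are a
basis of $\sdaha_W$.
\end{enumerate}
\end{theorem}

\begin{proof}
The proposed images of $\xi_i$ and $t_k$ are $\eta_i/\sqrt{-2}$ and
$T_{\al_k}$. They are odd, and they anticommute with every $c_j$ by
\eqref{etaK} and \eqref{theta}. The relations \eqref{spin} are
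preserved by Lemma~\ref{finite}, and \eqref{s1}--\eqref{s2} by
\eqref{yK}, \eqref{etaK} and \eqref{etaeta}. Moreover \eqref{etay}
can be written as
\[
\Big[y,\frac{\eta_i}{\sqrt{-2}}\Big]
=\sum_{\al\in R_i}\frac{u_\al|\al|}{\sqrt2}\,(\al,y)\,T_\al .
\]
The coefficient $u_\al|\al|/\sqrt2$ is $u$ for $\al=e_i\pm e_k$ and
$v$ for $\al=e_i$. By Lemma~\ref{finite}, the cases $y=y_j$ and
$y=y_i$ are the images of \eqref{s3}. So $\Psi$ is a homomorphism of
superalgebras.

Moving the $y$'s to the right as in Section~\ref{subsec:proof}, we
see that the $\xi^at_wy^b$ span $\sdaha_W$. Hence the
$\xi^ac^\epsilon t_wy^b$ span $\Cl_n\otimes\sdaha_W$. We have
$\Psi(\xi^a)=x^ag_a$ and $\Psi(t_w)=h_ww$ for some invertible
elements $g_a,h_w\in\Cl_n$, and therefore
\[
\Psi(\xi^ac^\epsilon t_wy^b)=x^a\,(g_ac^\epsilon h_w)\,wy^b .
\]
For fixed $a$ and $w$, the elements $g_ac^\epsilon h_w$ are a basis
of $\Cl_n$. By Theorem~\ref{PBW}, then, $\Psi$ carries our spanning
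family to a basis of $\dahc_W$. It follows that the family is a
basis and that $\Psi$ is bijective. Taking $\epsilon=0$ gives (2),
and taking $a=b=0$ gives the last claim of (1). The formulas for the
inverse follow from $c_i^2=\be_k^2=1$.
\end{proof}

\end{document}
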